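\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Rate-optimal inference for fractional slow-fast systems]{Rate-optimal estimation of the Hurst index in slow-fast systems driven by fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The slow component of a small-noise slow-fast system, driven by a fractional Brownian motion with Hurst index $H>1/2$, is observed at $n$ equidistant times. We construct explicit estimators of $H$ that apply whether the sampling step is longer or shorter than the time scale of the hidden fast motion, and we prove consistency and asymptotic normality. When the noise intensity and the scale separation are powers of $n$, we determine the minimax exponent for the estimation of $H$. We also remove the known restriction on the sampling frequency for the trajectory fitting estimator of the drift.
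\end{abstract}

\maketitle

\section{Introduction}

This paper is about recovering the Hurst index from the slow component of the system
\begin{equation}\label{model}
\begin{cases}
dX_t=c(X_t,Y_t)\,dt+\sqrt\epsilon\,\sigma(Y_t)\,dW_t, & X_0=x_0\in\mathbb R^m,\\
dY_t=\frac1\eta f(Y_t)\,dt+\frac1{\sqrt\eta}\tau(Y_t)\,dB_t, & 0\le t\le T.
\end{cases}
\end{equation}
The noise $W$ is a multidimensional fractional Brownian motion (fBm) with index $H\in(1/2,1)$, and $B$ is an independent Brownian motion. The data are $X_{kT/n}$, $0\le k\le n$. The fast process $Y$ is hidden, the coefficients are unknown, and $\epsilon,\eta\to0$ as $n\to\infty$.

The problem was posed by Bourguin, Gailus and Spiliopoulos \cite{BGS}, following their study of the fluctuations of \eqref{model} in \cite{BGS0}. They estimate $H$ from the quadratic variation of second differences. Theorems 2 and 3 of \cite{BGS} state consistency and asymptotic normality, at rate $\sqrt n\ln n$ if the noise level is known and $\sqrt n$ if it is not. They assume that, for some $\rho_1,\rho_2>0$,
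\begin{equation}\label{old}
\eta^{-1}=O\big((\epsilon n^{2-2H})^{\rho_1}\big)\qquad\text{and, unless $\sigma$ is constant,}\qquad \eta=O(n^{-2-\rho_2}).
\end{equation}
We know of no later improvement for this model; see the survey \cite{survey}. The recent papers \cite{AM,ABP} treat different systems, in which the fractional noise drives the fast variable.

Much more is known about fBm observed together with a simpler noise. Optimal rates under additive measurement errors were found in \cite{GH,ST}. For the sum of an fBm and an independent Brownian motion, the rate $n^{3/2-2H}$ for $H<3/4$ appears in \cite{DMS}, and \cite{CDM} develops a rate-optimal theory that allows correlation and stochastic volatility. For $H>3/4$, continuous observation and a Brownian part of small variance $v$, the optimal rate is $v^{-1/(4H-2)}$ \cite{CK}. These results do not apply to \eqref{model}. There the perturbation is in general non-Gaussian and state dependent, and it multiplies the fBm by a factor that oscillates on a vanishing time scale.

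We introduce estimators for which the following holds.
\begin{enumerate}[(1)]
\item They are asymptotically normal at the two rates above as soon as
\begin{equation}\label{new}
\eta=O(n^{-1-\kappa})\ \text{ for some }\kappa>0,\qquad n\eta+n^{-1}=o(\epsilon n^{2-2H}).
\end{equation}
The assumptions on the coefficients are weaker than in \cite{BGS}. For smooth coefficients, the $\sqrt n$ limit theorem extends to the opposite regime $\eta\ge n^{-1+\kappa}$, provided $(n\eta)^{-1}=o(\epsilon n^{2-2H})$, and $\sigma$ need not be constant.
\item Suppose that $\epsilon\asymp n^{-\alpha}$ and $\eta\asymp n^{-\beta}$ with $\alpha,\beta>0$, and put
\begin{equation}\label{exponent}
e(H)=\min\big\{\tfrac12,\ \max(e_1,e_2)\big\},\qquad e_1=\tfrac52-2H-\alpha+|1-\beta|,\qquad e_2=\frac{\beta-\alpha}{4H-2}.
\end{equation}
For smooth coefficients and $e(H)>0$, our error is of order $n^{-e(H)}$, and no estimator does better in the minimax sense. On the borderlines $\beta=1$ and $e_1=e_2<1/2$ the two bounds agree in the exponent only. If $e(H)<0$, no consistent estimator exists.
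\end{enumerate}
In particular, for $\beta\ne1$ the rate $\sqrt n$ is attainable if and only if $\alpha\le2-2H+|1-\beta|$. For nonconstant $\sigma$, condition \eqref{old} is the region $\alpha<2-2H$, $\beta>2$.

A change of estimator is necessary. The proofs in \cite{BGS} replace the data by a pure fBm with a relative error $o(1)$. This is enough for consistency, but the error need not be $o(n^{-1/2})$. We give an example satisfying \eqref{old} in which both central limit theorems stated there fail, and we supply a condition under which they hold.

Our estimators multiply two high-order differences whose supports are separated by a gap, and combine the logarithms of several such statistics so that the remaining bias cancels. Each device has a history. High-order differences and dilations come from \cite{IL,Coe}. Autocovariances are used in \cite{CDM} to separate a fractional from a Brownian component. The cancellation is Richardson extrapolation, in the spirit of the bias-reduced regression of \cite{AG}. Subsampling of multiscale data is studied in \cite{PS}, and data-driven choice of scale in \cite{GH,CK}. The new point is that the gap makes the effect of $Y$ on the statistics negligible or removable at precision $n^{-1/2}$, on both sides of the time scale $\eta$.

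Section \ref{S:cond} lists the assumptions and proves an averaging estimate. Section \ref{S:H} contains the estimators and their limit theorems, and Section \ref{S:minimax} the minimax bounds. Section \ref{S:drift} concerns the drift, and Section \ref{S:ex} the estimators of \cite{BGS}. Standard tools are collected in the two appendices.

\section{Conditions and preliminary results}\label{S:cond}

We write $|\cdot|$ and $:$ for the Frobenius norm and inner product, and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. The letter $C$ denotes a constant and $\Lambda$ a function of the form $C(1+|y|^q)$. Both may change from line to line, and neither depends on $n$.

The fast equation is assumed to be well posed, and $Y_0$ has a fixed law with moments of all orders, for instance a point mass. The pair $(Y,B)$ is independent of $W$, and $(\cF_t)$ is its filtration. We set $\cG_t=\cF_t\vee\sigma(W_u:u\le T)$. Thus the whole path of $W$ is $\cG_0$-measurable, and $Y$ remains Markov with respect to $(\cG_t)$. Let $P_t$ and $\cL=f\cdot\nabla+\frac12\tau\tau^T:\nabla^2$ be the semigroup and generator of $Y$ when $\eta=1$. Integrals against $W$ are Wiener integrals conditionally on $\cF_T$; see Appendix \ref{A:W}.

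\begin{condition}\label{c1}
The functions $c$ and $\sigma$ are Borel, and
\[
|c(0,y)|+|\sigma(y)|\le\Lambda(y),\qquad |c(x,y)-c(x',y)|\le\Lambda(y)|x-x'|.
\]
\end{condition}

\begin{condition}\label{c2}
The semigroup has an invariant probability $\mu$ with moments of all orders. Write $\bar g=\int g\,d\mu$ and $\tilde g=g-\bar g$. For all $q,M>0$ there is a $\Lambda$ such that
\[
|P_tg(y)-\bar g|\le\Lambda(y)(1+t)^{-M}
\]
for all $t\ge0$, all $y$, and all Borel $g$ with $|g|\le1+|\cdot|^q$.
\end{condition}

\begin{remark}\label{R:cond}
Both conditions follow from Conditions 1 and 2 of \cite{BGS}, under which $\tau\tau^T$ is regular, bounded and uniformly elliptic, and $y\cdot f(y)\to-\infty$. Indeed, in that setting \cite[Proposition 1]{PV} gives $\|P_t(y,\cdot)-\mu\|_{TV}\le\Lambda(y)(1+t)^{-M}$ for every $M$, together with $\sup_tP_t|\cdot|^q\le\Lambda$ and $\int|y|^qd\mu<\infty$ for every $q$. The Cauchy--Schwarz inequality then yields Condition \ref{c2}. Condition \ref{c1} also admits linear growth in $x$, a case supported in \cite{BGS} only by simulations.
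\end{remark}

Condition \ref{c2} bounds all moments of $Y_t$ uniformly in $t$ and $\eta$. By Condition \ref{c1}, the slow equation has a unique pathwise solution, which is adapted to $(\cG_t)$.

The estimators use a step $\delta\to0$ that is a multiple of $T/n$. The main case is $\delta=T/n$. Put
\begin{equation}\label{scales}
\lambda=\min\Big(\frac\eta\delta,\frac\delta\eta\Big),\qquad \nu=\frac{\lambda\delta^2}{\epsilon\delta^{2H}},\qquad s^2=\epsilon\delta^{2H}+\lambda\delta^2=\epsilon\delta^{2H}(1+\nu).
\end{equation}
As we shall see, the fBm contributes $\sqrt\epsilon\,\delta^H$ to a high-order difference of $X$, and the oscillating drift contributes $\delta\sqrt\lambda$. Thus $\nu$ is a noise-to-signal ratio. Let $C^j_{\rm pol}$ be the class of $C^j$ functions of $y$ whose derivatives of orders $0,\dots,j$ grow at most polynomially.

\begin{condition}\label{c3}
For an integer $p\ge1$, Condition \ref{c3}-$(p)$ means that one of the following holds.
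\begin{itemize}
\item[(C)] Coarse sampling: $\eta=O(\delta^{1+\kappa})$ for some $\kappa>0$, $\delta^{2p+1}=o(s^2)$, and $\bar\sigma\ne0$. The function $\bar c$ is $C^{p-1}$, with locally Lipschitz derivatives of order $p-1$.
\item[(F)] Fine sampling: $(\delta/\eta)^{2p-1}=o(\delta)$ and $\overline{|\sigma|^2}>0$. Moreover $f,\tau\tau^T\in C^{2p-2}_{\rm pol}$ and $\sigma,c(x,\cdot)\in C^{2p}_{\rm pol}$, with bounds locally uniform in $x$.
\end{itemize}
\end{condition}

For $p=1$ the regularity required in (C) is automatic. Let $\bar X$ solve $d\bar X_t=\bar c(\bar X_t)\,dt$ with $\bar X_0=x_0$. Set $\xi=X-\bar X$ and $\Omega_K=\{\sup_{t\le T}|\xi_t|\le K(\sqrt\epsilon+\sqrt\eta)\}$. The next lemma is a version in probability of the averaging estimates in \cite{BGS0,HL}, with the increment bound that we need.

\begin{lemma}\label{L:av}
Under Conditions \ref{c1} and \ref{c2}, $P(\Omega_K)\to1$ as $K\to\infty$, uniformly in $\epsilon,\eta\le1$. Moreover, for $0\le t<t+h\le T$,
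\[
\|1_{\Omega_K}(\xi_{t+h}-\xi_t)\|_4\le C_K\big(\sqrt\epsilon\,h^H+\min(h,\sqrt{\eta h})\big).
\]
\end{lemma}

\begin{proof}
Let $U_t=\int_0^t\tilde c(\bar X_u,Y_u)\,du+\sqrt\epsilon\int_0^t\sigma(Y_u)\,dW_u$. By Lemma \ref{L:mix}(ii) and \eqref{W1},
\[
\|U_{t+h}-U_t\|_4\le C\big(\sqrt\epsilon\,h^H+\min(h,\sqrt{\eta h})\big).
\]
Kolmogorov's criterion gives $\|\sup_t|U_t|\|_4\le C(\sqrt\epsilon+\sqrt\eta)$. Next,
\[
\xi_t=U_t+\int_0^t[c(X_u,Y_u)-c(\bar X_u,Y_u)]\,du,
\]
and the integrand is bounded by $\Lambda(Y_u)|\xi_u|$. Gronwall's lemma gives $\sup|\xi|\le\sup|U|\exp\int_0^T\Lambda(Y_u)\,du$. The last integral has bounded expectation, which proves the first claim. On $\Omega_K$, the increment of the integral term has $L^4$ norm at most $CK(\sqrt\epsilon+\sqrt\eta)h$, which proves the second.
\end{proof}

\section{Estimation of the Hurst parameter}\label{S:H}

Throughout this section we assume Conditions \ref{c1}, \ref{c2} and \ref{c3}-$(p)$. Except in statements of convergence in law, $H$ may vary with $n$ in a compact subset of $(1/2,1)$.

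Let $t_k=k\delta$. For a dilation $a\in\{1,\dots,p+1\}$, the difference of order $p+1$ of a path $z$ is
\[
D^a_kz=\sum_{i=0}^{p+1}(-1)^{p+1-i}\binom{p+1}{i}z_{t_{k+ai}}=\int\psi_k(t)\,dz_t,\qquad \psi_k(t)=\psi\Big(\frac{t-t_k}{a\delta}\Big),
\]
where $\psi=\sum_{i=0}^p(-1)^{p-i}\binom pi1_{[i,i+1)}$. The function $\psi$ is orthogonal to all polynomials of degree less than $p$. Put
\[
\ell=p+2,\qquad k'=k+a\ell,\qquad \ell_0=(p+1)(2p+3),\qquad N=\lfloor T/\delta\rfloor-\ell_0 .
\]
The supports of $\psi_k$ and $\psi_{k'}$ lie in $[t_k,t_{k+\ell_0}]$ and are at distance $a\delta$ from each other. With the notation $\av{\zeta_k}=N^{-1}\sum_{k=1}^N\zeta_k$, our basic statistics are
\[
Q_a=\av{D^a_kX\cdot D^a_{k'}X}.
\]
We often omit the index $a$. The two sampling regimes are handled together by means of the following table.
\[
\begin{array}{c|c|c|c}
 & t_k^* & \sigma_k & \varrho\\ \hline
\text{(C)} & t_{k-1} & \bar\sigma & \lambda^M\\
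\text{(F)} & t_k & \sigma(Y_{t_k}) & \lambda^p
\end{array}
\]
In (C) we fix $M$ with $\kappa(2M-1)>1$. Then $\lambda\to0$ and $\varrho=o(\sqrt{\lambda\delta})$ in both regimes, so that
\begin{equation}\label{rho}
\varrho=o(\sqrt\delta),\qquad \delta\varrho=o(s\sqrt\delta).
\end{equation}
Let $E_k=E[\,\cdot\,|\cG_{t_k^*}]$, $S_k=\sigma_k^T\sigma_k$, and $G_k=G_k^a=(a\delta)^{-H}D_k^aW$. Finally, let $\xi_k^*=\xi_{t_k^*}1_{\{|\xi_{t^*_k}|\le1\}}$ and $z_k=\bar X_{t_k}+\xi_k^*$, and define
\[
Z_k=\int\psi_k(t)\sigma(Y_t)\,dW_t,\qquad
A_k=\begin{cases}\int\psi_k(t)\,\tilde c(\bar X_t+\xi_k^*,Y_t)\,dt&\text{in (C)},\\[2pt]
\int\psi_k(t)\,c(z_k,Y_t)\,dt&\text{in (F)}.\end{cases}
\]
Three lemmas reduce $Q_a$ to a conditionally Gaussian quadratic form. All bounds are uniform in $k\ge1$.

\begin{lemma}\label{L:dec}
Write $D_kX=A_k+\sqrt\epsilon Z_k+R_k$. Then
\begin{enumerate}[(i)]
\item $(\delta\sum_k|R_k|^2)^{1/2}=o_P(s\sqrt\delta)$, the sum being over all $k\ge1$ for which $D_kX$ is defined;
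\item $\|A_k\|_4\le C\delta\sqrt\lambda$ and $\|E_kA_k\|_2\le C\delta\varrho$;
\item $\|Z_k\|_8\le C\delta^H$, and $\|Z_j-\sigma_kD_jW\|_4=o(\delta^H)$ for $j\in\{k,k'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $K$. For large $n$ we have $\xi_k^*=\xi_{t_k^*}$ on $\Omega_K$. In (C),
\[
R_k=\int\psi_k(t)\big[c(X_t,Y_t)-c(\bar X_t+\xi_k^*,Y_t)\big]dt+\int\psi_k(t)\,\bar c(\bar X_t+\xi_k^*)\,dt .
\]
The bracket is bounded by $\Lambda(Y_t)|\xi_t-\xi^*_k|$. The last integral is $O(\delta^{p+1})$, by Taylor's formula and the vanishing moments of $\psi$. Lemma \ref{L:av} gives $\|1_{\Omega_K}R_k\|_2\le C_K(\delta s+\delta^{p+1})=o(s\sqrt\delta)$.

In (F) we have $R_k=\int\psi_k(t)[c(X_t,Y_t)-c(X_{t_k},Y_t)]\,dt$ on $\Omega_K$, so $\|1_{\Omega_K}R_k\|_2\le C_K\delta(s+\delta)$. This is again $o(s\sqrt\delta)$, because $\delta^2\le\sqrt\eta\,s\sqrt\delta$. In both cases we conclude by letting $K\to\infty$.

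(ii) In (C), the first bound is Lemma \ref{L:mix}(ii). The second follows from Condition \ref{c2}, since $t-t_k^*\ge\delta$ on the support of $\psi_k$. In (F), we may subtract $c(z_k,Y_{t_k})$ from $c(z_k,Y_t)$, and \eqref{ito} gives the first bound. For the second, expand $E_kc(z_k,Y_t)$ by \eqref{dynkin} with $j=p$. The polynomial part is annihilated by $\psi_k$.

(iii) The $L^8$ bound is \eqref{W1}. In (F), \eqref{W1} and \eqref{ito} bound the difference by $C\sqrt\lambda\,\delta^H$. In (C), Lemma \ref{L:mix}(i) gives
\begin{equation}\label{Ztilde}
\|Z_j-\bar\sigma D_jW\|_2^2\le C\delta\int_0^\infty(1+u/\eta)^{-2}u^{2H-2}\,du\le C\delta^{2H}\lambda^{2H-1},
\end{equation}
and we interpolate between $L^2$ and $L^8$.
\end{proof}

The next lemma says that the drift adds variance to $Q_a$ but no appreciable bias.

\begin{lemma}\label{L:drift}
We have $Q_a=\epsilon\av{Z_k\cdot Z_{k'}}+\sqrt\delta\,\big[O_P(s\delta\sqrt\lambda)+o_P(s^2)\big]$.
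\end{lemma}

\begin{proof}
By Lemma \ref{L:dec} and the Cauchy--Schwarz inequality, the terms containing $R_k$ or $R_{k'}$ contribute $o_P(s^2\sqrt\delta)$. It remains to bound the average of
\[
\zeta_k=(A_k+\sqrt\epsilon Z_k)\cdot A_{k'}+\sqrt\epsilon\,A_k\cdot Z_{k'},\qquad \|\zeta_k\|_2\le Cs\delta\sqrt\lambda .
\]
By Lemma \ref{L:orth} and \eqref{rho}, it suffices to prove $\|E_k\zeta_k\|_1\le Cs\delta\varrho$. The factor $A_k+\sqrt\epsilon Z_k$ is $\cG_{t^*_{k'}}$-measurable, so for the first product this follows from the bound on $E_{k'}A_{k'}$. For the second product we show that
\begin{equation}\label{cross}
\|E_k[A_k\cdot Z_{k'}]\|_1\le C\delta^{1+H}\varrho .
\end{equation}

In (C), \eqref{W1} and Condition \ref{c2} give $\|E_{k'}Z_{k'}-\bar\sigma D_{k'}W\|_2\le C\delta^H\varrho$. Since $D_{k'}W$ is $\cG_0$-measurable, $E_k[A_k\cdot\bar\sigma D_{k'}W]=(E_kA_k)\cdot\bar\sigma D_{k'}W$. Lemma \ref{L:dec}(ii) now gives \eqref{cross}.

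In (F), write
\[
E_k[A_k\cdot Z_{k'}]=\int\psi_k(t)\,E_k\big[c(z_k,Y_t)^TE[Z_{k'}|\cG_t]\big]\,dt .
\]
For $t$ in the support of $\psi_k$, \eqref{W1} and \eqref{dynkin} give
\[
E[Z_{k'}|\cG_t]=\sum_{j<p}\cL^j\sigma(Y_t)\,\pi_j(t)+O_{L^2}(\lambda^p\delta^H),\qquad
\pi_j(t)=\frac1{j!}\int\psi_{k'}(t')\Big(\frac{t'-t}\eta\Big)^jdW_{t'} .
\]
Here $\pi_j$ is a polynomial in $t$ of degree at most $j$ with $\cG_0$-measurable coefficients, and $\|\pi_j(t)\|_2\le C\lambda^j\delta^H$. The function $c(z_k,\cdot)^T\cL^j\sigma$ belongs to $C_{\rm pol}^{2(p-j)}$, with deterministic bounds because $z_k$ is bounded. By \eqref{dynkin}, $E_k[c(z_k,Y_t)^T\cL^j\sigma(Y_t)]$ is a polynomial in $t$ of degree less than $p-j$, plus $O_{L^2}(\lambda^{p-j})$. Its product with $\pi_j(t)$ is therefore a polynomial of degree less than $p$, plus $O_{L^1}(\lambda^p\delta^H)$. Integration against $\psi_k$ removes the polynomial and yields \eqref{cross}.
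\end{proof}

Under fine sampling the factor $\sigma(Y)$ does create a bias, but this bias is a polynomial in the dilation. We shall use the following fact. If $\phi,\phi'$ are bounded, compactly supported and have integral zero, then Taylor's formula for the kernel gives
\begin{equation}\label{decay}
\Big|\iint\phi(u)\phi'(u')\,|j+u'-u|^{2H-2}\,du\,du'\Big|\le C(1+|j|)^{-2}.
\end{equation}

\begin{lemma}\label{L:diff}
There are random variables $\mathsf C_j=O_P(1)$, the same for all $a$, such that
\[
(a\delta)^{-2H}\av{Z_k\cdot Z_{k'}}=\av{G_k^TS_kG_{k'}}+\sum_{j=1}^{p-1}\mathsf C_j(a\lambda)^j+o_P(\sqrt\delta).
\]
They are zero in regime {\rm(C)}, and also whenever $\sigma$ is constant.
\end{lemma}

\begin{proof}
By Lemma \ref{L:dec}(iii), $Z_k\cdot Z_{k'}$ differs by $o(\delta^{2H})$ in $L^2$ from the $\cG_{t_k^*}$-measurable variable $(a\delta)^{2H}G_k^TS_kG_{k'}$. Lemma \ref{L:orth}, applied to the difference, gives
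\[
\av{Z_k\cdot Z_{k'}}=\av{E_k[Z_k\cdot Z_{k'}]}+o_P(\delta^{2H+1/2}).
\]
By \eqref{W2} and the Markov property, $E_k[Z_k\cdot Z_{k'}]=J\big(\psi_k(t)\psi_{k'}(t')\cK_k(t,t')\big)$, where
\[
\cK_k(t,t')=P_{(t-t_k^*)/\eta}\big[\sigma^TP_{(t'-t)/\eta}\sigma\big](Y_{t_k^*}).
\]
In (C), both $t-t_k^*$ and $t'-t$ are at least $\delta$. Hence $\cK_k=\bar\sigma^T\bar\sigma+O_{L^2}(\varrho)$, and \eqref{W2} and \eqref{rho} finish the proof.

In (F), write $t=t_k+a\delta u$ and $t'=t_k+a\delta u'$. Two applications of \eqref{dynkin} show that, up to $O_{L^2}(\lambda^p)$, the kernel $\cK_k(t,t')$ equals
\[
\sum_{i+j<p}(a\lambda)^{i+j}\frac{u^i(u'-u)^j}{i!\,j!}\cL^i(\sigma^T\cL^j\sigma)(Y_{t_k})
=\sum_{i+j<p}(a\lambda)^{i+j}u^i(u')^jF_{ij}(Y_{t_k}).
\]
The matrix functions $F_{ij}$ are obtained by collecting monomials. They do not depend on $a$, they satisfy $|F_{ij}|\le\Lambda$, and $F_{00}=\sigma^T\sigma$. The others vanish if $\sigma$ is constant. By \eqref{W2},
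\[
(a\delta)^{-2H}E_k[Z_k\cdot Z_{k'}]=\sum_{i+j<p}(a\lambda)^{i+j}\,G_{k,i}^TF_{ij}(Y_{t_k})G'_{k,j}+O_{L^2}(\varrho),
\]
where
\[
G_{k,i}=(a\delta)^{-H}\int\psi(u)u^i\,dW_t,\qquad G'_{k,j}=(a\delta)^{-H}\int\psi(u'-\ell)(u')^j\,dW_{t'} .
\]
The term $i=j=0$ is $G_k^TS_kG_{k'}$.

By self-similarity and stationarity of increments, $E[G_{k,i}(G'_{k,j})^T]=\gamma_{ij}I$, where the number $\gamma_{ij}$ does not depend on $a$, $k$ or $\delta$. Since $i,j<p$, both integrands have integral zero. By \eqref{decay}, the covariances between these vectors at indices $k$ and $l$ are $O((1+|k-l|)^{-2})$. The vectors are independent of $Y$, so Wick's formula, applied conditionally on $Y$, gives
\[
\av{G_{k,i}^TF_{ij}(Y_{t_k})G'_{k,j}}=\gamma_{ij}\av{\tr F_{ij}(Y_{t_k})}+O_{L^2}(\sqrt\delta).
\]
When $i+j\ge1$ the error is multiplied by $(a\lambda)^{i+j}\to0$. The lemma follows, with $\mathsf C_l=\sum_{i+j=l}\gamma_{ij}\av{\tr F_{ij}(Y_{t_k})}$.
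\end{proof}

Lemma \ref{L:diff} suggests the estimator
\begin{equation}\label{est}
\hat H=\frac12\sum_{a=1}^{p+1}w_a\ln|Q_a|,\qquad
w_a=\frac{(-1)^a\binom p{a-1}}{\sum_{b=1}^{p+1}(-1)^b\binom p{b-1}\ln b}.
\end{equation}
The denominator is, up to sign, a $p$th difference of the logarithm, so it is not zero. The weights annihilate polynomials in $a$ of degree less than $p$, and $\sum_aw_a\ln a=1$. For $p=1$ the estimator is $\frac12\log_2|Q_2/Q_1|$. Here and below, an estimator is given an arbitrary value when its formula is undefined.

To describe the limit law, note that $E[G_k^a(G_{k+j}^b)^T]=\rho_{ab}(j)I$, where
\[
\rho_{ab}(j)=-\frac1{2(ab)^H}\sum_{i,i'=0}^{p+1}(-1)^{i+i'}\binom{p+1}i\binom{p+1}{i'}|j+bi'-ai|^{2H}.
\]
By \eqref{decay}, $\rho_{ab}(j)=O((1+|j|)^{-2})$. Define $\gamma=\gamma(H)=\rho_{11}(\ell)=\rho_{aa}(a\ell)$ and
\[
\Gamma_{ab}=\sum_{j\in\mathbb Z}\Gamma_{ab}(j),\qquad
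\Gamma_{ab}(j)=\rho_{ab}(j)\rho_{ab}(j+(b-a)\ell)+\rho_{ab}(j+b\ell)\rho_{ab}(j-a\ell).
\]
Up to sign, $2\gamma$ is the difference of order $2p+2$ of $x^{2H}$ over the points $1,\dots,2p+3$. As $2H$ is not an integer, the mean value theorem gives $\gamma\ne0$. Finally, set
\[
(v_1,v_2)=\big(|\bar\sigma|^2,\ |\bar\sigma^T\bar\sigma|^2\big)\ \text{ in (C)},\qquad
(v_1,v_2)=\big(\overline{|\sigma|^2},\ \overline{|\sigma^T\sigma|^2}\big)\ \text{ in (F)}.
\]

\begin{theorem}[Rate and asymptotic normality]\label{T:main}
Assume Conditions \ref{c1}, \ref{c2} and \ref{c3}-$(p)$, and let $\nu$ be as in \eqref{scales}.
\begin{enumerate}[(a)]
\item If $\nu=o(\sqrt N)$, then $\hat H-H=O_P\big((1+\nu)/\sqrt N\big)$. This holds also when $H$ varies with $n$ in a compact subset of $(1/2,1)$.
\item If $H$ is fixed and $\nu\to0$, then
\[
\sqrt N(\hat H-H)\longrightarrow\mathcal N\Big(0,\ \frac{v_2}{4\gamma^2v_1^2}\sum_{a,b=1}^{p+1}w_aw_b\Gamma_{ab}\Big)\quad\text{in law}.
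\]
\end{enumerate}
\end{theorem}

\begin{remark}
Formula \eqref{est} involves neither $\epsilon$, $\eta$ nor the coefficients, and it is the same in both regimes. For $p=1$, $\delta=T/n$ and $\bar\sigma\ne0$, part (b) applies under \eqref{new}. By Remark \ref{R:cond}, this covers every case with nonconstant $\sigma$ in \cite[Theorems 2 and 3]{BGS}, where $\bar\sigma\neq0$ is implicit.
\end{remark}

\begin{remark}
The limit variance is positive. Let $h_a$ be the transfer function that produces $G^a$ from unit fractional Gaussian noise, and let $\mathsf f$ be the spectral density of that noise. By Parseval's identity, $\Gamma$ is the Gram matrix in $L^2([-\pi,\pi],4\pi\mathsf f^2d\omega)$ of the functions $|h_a(\omega)|^2\cos(a\ell\omega)$. These are trigonometric polynomials of distinct degrees $a(2p+3)-1$. We do not claim that the variance is the smallest possible.
\end{remark}

The last ingredient of the proof is the limit theorem for the Gaussian part.

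\begin{lemma}\label{L:gauss}
Let $V_a=\sqrt N\av{(G^a_k)^TS_kG^a_{k'}-\gamma\tr S_k}$. Then $\|V_a\|_2\le C$. For fixed $H$, the vector $(V_a)_{a\le p+1}$ converges in law to $\mathcal N(0,v_2\Gamma)$.
\end{lemma}

\begin{proof}
Given $Y$, the $V_a$ are centered, and Wick's formula gives
\[
E[V_aV_b|Y]=\frac1N\sum_{k,l=1}^N(S_k:S_l)\,\Gamma_{ab}(l-k).
\]
This proves the $L^2$ bound. For fixed $j$ we have $N^{-1}\sum_kS_k:S_{k+j}\to v_2$ in $L^1$. This is trivial in (C), and in (F) it follows from \eqref{ito} and Lemma \ref{L:mix}(i). As $\Gamma_{ab}(\cdot)$ is summable, $E[V_aV_b|Y]\to v_2\Gamma_{ab}$ in $L^1$.

Given $Y$, a linear combination of the $V_a$ is a centered quadratic form in the Gaussian vector $(G^a_k)_{a,k}$. The covariance matrix of this vector has bounded absolute row sums. The symmetric matrix of the form has boundedly many nonzero entries in each row. Each entry is at most $CN^{-1/2}\max_k|S_k|$, which is $O_P(N^{-1/4})$ since $\|S_k\|_4\le C$. After diagonalization, the form is therefore $\sum_id_i(\chi_i^2-1)$, with independent standard normal $\chi_i$ and $\max_i|d_i|\to0$ in probability. Its conditional variance converges in probability. By Lindeberg's theorem, its conditional characteristic function converges in probability to the Gaussian one. Taking expectations and using the Cram\'er--Wold device completes the proof.
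\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\Pi(z)=\gamma\av{\tr S_k}+\sum_{j=1}^{p-1}\mathsf C_jz^j$. Lemmas \ref{L:drift} and \ref{L:diff} give
\begin{equation}\label{expansion}
\frac{Q_a}{\epsilon(a\delta)^{2H}}=\Pi(a\lambda)+\Xi_a,\qquad
\sqrt N\,\Xi_a=V_a+O_P\big(\sqrt{\nu(1+\nu)}\big)+o_P(1+\nu).
\end{equation}
By Lemma \ref{L:gauss}, $\Xi_a=O_P((1+\nu)/\sqrt N)=o_P(1)$. By Lemma \ref{L:mix}(i), $\Pi=\gamma v_1+o_P(1)$ uniformly on $[0,(p+1)\lambda]$. Take logarithms and use $\sum w_a=0$ and $\sum w_a\ln a=1$ to get
\[
2(\hat H-H)=\sum_aw_a\ln|\Pi(a\lambda)|+\sum_aw_a\frac{\Xi_a}{\gamma v_1}(1+o_P(1)).
\]
In (C), $\Pi$ is constant and the first sum vanishes. In (F), this sum is a fixed multiple of a $p$th difference of $\ln|\Pi|$ with step $\lambda$. The $p$th derivative of $\ln|\Pi|$ is $O_P(1)$ on $[0,(p+1)\lambda]$, so the sum is $O_P(\lambda^p)=o_P(N^{-1/2})$. Part (a) follows. If $\nu\to0$, then $\sqrt N\,\Xi_a=V_a+o_P(1)$, and Lemma \ref{L:gauss} gives (b).
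\end{proof}

As in \cite{BGS}, knowledge of the noise level gains a logarithm. Put
\[
\Psi(h)=\frac{\ln|Q_1|-\ln(\epsilon|\bar\sigma|^2|\gamma(h)|)}{2\ln\delta},\qquad \hat H^\epsilon=\Psi(\Psi(\hat H)).
\]

\begin{theorem}[Known noise level]\label{T:known}
In the setting of Theorem \ref{T:main}(b), suppose that {\rm(C)} holds or that $\sigma$ is constant. Then
\[
2\sqrt N\ln(1/\delta)\,(\hat H^\epsilon-H)\longrightarrow\mathcal N\Big(0,\frac{v_2\Gamma_{11}}{\gamma^2v_1^2}\Big)\quad\text{in law}.
\]
\end{theorem}

\begin{proof}
Here $\Pi\equiv\gamma|\bar\sigma|^2$. By \eqref{expansion} and the smoothness of $\gamma$, uniformly for $h$ near $H$,
\[
2\ln\delta\,(\Psi(h)-H)=\frac{V_1+o_P(1)}{\gamma v_1\sqrt N}+O(|h-H|).
\]
Taking $h=\hat H$ shows that $\Psi(\hat H)-H=o_P(N^{-1/2})$. Now take $h=\Psi(\hat H)$ and apply Lemma \ref{L:gauss}.
\end{proof}

\section{Minimax rates for the Hurst parameter}\label{S:minimax}

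In this section $\epsilon\asymp n^{-\alpha}$ and $\eta\asymp n^{-\beta}$ with $\alpha,\beta>0$, and $e(H),e_1,e_2$ are given by \eqref{exponent}. A step $\delta\asymp n^{-x}$ gives $\nu\asymp n^{-g_H(x)}$ and $\sqrt N/(1+\nu)\asymp n^{\cE_H(x)}$, where
\[
g_H(x)=(2-2H)x+|x-\beta|-\alpha,\qquad \cE_H(x)=\tfrac x2+\min(0,g_H(x)).
\]
Let $x^*(H)=2e_2$ if $e_1<\min(e_2,1/2)$, and $x^*(H)=1$ otherwise.

\begin{lemma}\label{L:exp}
The maximum of $\cE_H$ on $(-\infty,1]$ equals $e(H)$ and is attained at $x^*(H)$. Moreover:
\begin{enumerate}[(i)]
\item unless $e_1=e_2<1/2$, there is $\kappa>0$ with $\cE_H(x)\le e(H)-\kappa|x-x^*(H)|$ for $x\le1$;
\item if $e_1<0$ and $e_2\le0$, then $\cE_H(x)\le e_1x$ on $[0,1]$;
\item if $e_1\le1/2$ and $\beta\ne1$, then $2e_2<\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $g_H$ is convex, with a strict minimum at $\beta$. It equals $(2H-1)(2e_2-x)$ for $x\le\beta$, and $g_H(1)=e_1-1/2$. In case (iii) we get $g_H(\beta)<g_H(1)\le0$, which is the claim.

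If $e_1\ge1/2$, then $\cE_H(1)=1/2$ and $\cE_H(x)\le x/2$, which settles this case. If $e_1<1/2$, then $g_H(\min(1,\beta))<0$, so $2e_2<\min(1,\beta)$ and $g_H(2e_2)=0$. Hence $\cE_H(x)=x/2$ for $x\le2e_2$. On $[2e_2,1]$ the function $\cE_H=x/2+g_H$ is convex, with endpoint values $e_2$ and $e_1$. The remaining claims follow by comparison with chords.
\end{proof}

\subsection{The upper bound}

\begin{theorem}[Attainment of the rate]\label{T:upper}
Assume Conditions \ref{c1} and \ref{c2} and $\bar\sigma\ne0$. Assume that the coefficients have the regularity stated in {\rm(C)} and {\rm(F)} for every $p$. Let $\cH\subset(1/2,1)$ be a compact interval on which $e(H)>0$.

If $\beta\ne1$, there is an estimator $H^*$, depending only on the data and on $\alpha,\beta,\cH$, such that $n^{e(H)}(H^*-H)$ is bounded in probability, uniformly in $H\in\cH$. If $\beta=1$, then for every $\iota>0$ the same holds with $e(H)-\iota$ in place of $e(H)$.
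\end{theorem}

\begin{proof}
Let $\beta\ne1$. It suffices to consider an arbitrary sequence $H=H_n\in\cH$. We have $x^*(h)\ge2e(h)$ for $h\in\cH$. Together with Lemma \ref{L:exp}(iii) and compactness of $\{h\in\cH:e_1(h)\le1/2\}$, this shows that $x^*(\cH)$ stays at a distance $\kappa>0$ from $\{0,\beta\}$. Fix $p$ with $(2p-1)\kappa>\max(1,\alpha)$. For $h\in\cH$ put
\[
\delta(h)=2^{\lfloor(1-x^*(h))\log_2n\rfloor}\,T/n\asymp n^{-x^*(h)} .
\]
Any sequence of such steps satisfies (C) along the indices where $x^*(h)<\beta$, and (F) along the others.

Let $H_+=\max\cH$. Compute \eqref{est} with step $\delta(H_+)$, and let $\tilde H$ be its projection on $\cH$. For $x\ge0$, $\cE_H(x)$ is nonincreasing in $H$. Hence Theorem \ref{T:main}(a) gives $\tilde H-H=O_P(n^{-e(H_+)})$. Define $H^*$ to be \eqref{est} with step $\delta(\tilde H)$.

With probability tending to one, $\tilde H$ lies in $I_n=\{h\in\cH:|h-H|\le1/\ln n\}$. Since $x^*(h)\in\{1,2e_2(h)\}$ and $e_2$ is Lipschitz on $\cH$, the deterministic set $\delta(I_n)$ has bounded cardinality. Also $|\cE_H-\cE_h|\le2|H-h|$ on $[0,1]$, so $\cE_H(x^*(h))\ge e(H)-4/\ln n$ for $h\in I_n$. By Theorem \ref{T:main}(a), each step in $\delta(I_n)$ gives an error $O_P(n^{-e(H)})$. A union bound finishes this case.

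If $\beta=1$, take $\iota$ small and keep only every $\lceil n^{\iota/3}\rceil$th observation. The preceding argument applies to this sample, whose size is of order $n^{1-\iota/3}$. It gives the exponent $\max_{x\le1-\iota/3}\cE_H(x)$. This is at least $e(H)-\iota$, because the slopes of $\cE_H$ are smaller than $3$.
\end{proof}

\subsection{The lower bound}

The rate cannot be improved even in the scalar linear system
\begin{equation}\label{OU}
dX_t=Y_t\,dt+\sqrt\epsilon\,\sigma\,dW_t,\qquad dY_t=-\frac1\eta Y_t\,dt+\frac1{\sqrt\eta}\,dB_t,\qquad X_0=0,
\end{equation}
in which only $H$ and the constant $\sigma>0$ are unknown. This system satisfies the hypotheses of Theorem \ref{T:upper}. Take $Y_0\sim\mathcal N(0,1/2)$, and let $P_{H,\sigma}$ be the law of the sample.

\begin{theorem}[Optimality of the rate]\label{T:lower}
Fix $H\in(1/2,1)$. For a sufficiently small $c_0>0$, put
\begin{enumerate}[(a)]
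\item $h=c_0n^{-e(H)}$ if $e(H)>0$, except when $e_1=e_2<1/2$;
\item $h=c_0$ if $e_1<0$ and $e_2\le0$, which includes the case $e(H)<0$;
\item $h=c_0n^{-e(H)}(\ln n)^{-3/2}$ in the remaining cases, $0<e_1=e_2<1/2$ and $e_2\le e_1=0$.
\end{enumerate}
There is $\sigma'>0$, tending to $1$ in (a) and (c) and constant in (b), such that for all large $n$ and every estimator $\check H$,
\[
P_{H,1}\big(|\check H-H|\ge h/2\big)+P_{H+h,\sigma'}\big(|\check H-(H+h)|\ge h/2\big)\ge\tfrac12 .
\]
In particular, no consistent estimator exists in case (b).
\end{theorem}

\begin{proof}
It suffices to bound the total variation distance between the two laws by $1/2$.

\emph{Step 1: the alternative.} Let $\omega_*=n^{x^*(H)}$ in case (a), and $\omega_*=1$ otherwise. Put $c_H=\Gamma(2H+1)\sin(\pi H)/(2\pi)$, with $\Gamma(\cdot)$ Euler's function, and $(\sigma')^2=\omega_*^{2h}c_H/c_{H+h}$. Then $\omega_*\ge1$ and $\omega_*^{2h}\to1$, so $\sigma'$ behaves as claimed. We may assume $h\le(1-H)/4$.

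Let $\Delta=T/n$. Observing the sample amounts to observing $\int\phi\,dX$ for all step functions $\phi$ on the grid of mesh $\Delta$ in $[0,T]$. Under the two laws these variables are centered Gaussian, with variances $\int_{\mathbb R}|\hat\phi|^2\varphi_i\,d\omega$ for $i=0,1$. Here $\hat\phi(\omega)=\int e^{\mathrm i\omega t}\phi(t)\,dt$ and
\[
\varphi_0(\omega)=\epsilon c_H|\omega|^{1-2H}+\frac{\eta}{2\pi(1+\eta^2\omega^2)},\qquad
(\varphi_1-\varphi_0)(\omega)=\epsilon c_H|\omega|^{1-2H}\big(|\omega/\omega_*|^{-2h}-1\big).
\]
Choose a real basis $\phi_1,\dots,\phi_n$ that is orthonormal for the first form and orthogonal for the second, with second variances $1+d_j$. If $\sum d_j^2\le1/4$, the Kullback--Leibler divergence satisfies
\[
\tfrac12\sum_j\big(d_j-\ln(1+d_j)\big)\le\tfrac12\sum_jd_j^2\le\tfrac18,
\]
and Pinsker's inequality gives the result. It remains to bound $\sum d_j^2$.

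\emph{Step 2: aliasing.} For a step function, $\omega\hat\phi(\omega)$ is $2\pi/\Delta$-periodic. With $\omega_l=\omega+2\pi l/\Delta$, it follows that
\[
d_j=\int_{|\omega|\le\pi/\Delta}|\hat\phi_j|^2F\,d\omega,\qquad F(\omega)=\sum_{l\in\mathbb Z}\frac{\omega^2}{\omega_l^2}(\varphi_1-\varphi_0)(\omega_l).
\]
On this range $|\omega_l/\omega|\ge\max(1,|l|)$. We also have $|y^{-2h}-1|\le2h|\ln y|\max(1,y^{-2h})$ for $y>0$, and $\sum_{l\ge1}l^{-1-2H}(1+\ln l)<\infty$. Therefore
\begin{equation}\label{Fbound}
|F(\omega)|\le Ch\,\epsilon|\omega|^{1-2H}\big(1+\big|\ln|\omega/\omega_*|\big|\big)\max(1,|\omega|^{-2h}).
\end{equation}
Since $\int|\hat\phi_j|^2\varphi_0=1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{dj}
d_j^2\le\int_{|\omega|\le\pi/\Delta}|\hat\phi_j|^2F^2/\varphi_0\,d\omega .
\end{equation}

\emph{Step 3: a reproducing kernel bound.} The function $\varphi_0$ is even and decreasing in $|\omega|$, and $\varphi_0(z\omega)\ge z^{-2}\varphi_0(\omega)$ for $z\ge1$. As $|\omega'|\le(1+|\omega|)(1+|\omega-\omega'|)$, we obtain
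\[
\varphi_0(\omega')\ge(1+|\omega-\omega'|)^{-2}\varphi_0(1+|\omega|).
\]
Fix $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,T]$. Every complex step function $\phi$ on $[0,T]$ satisfies $2\pi\hat\phi=\hat\phi*\hat\chi$. Hence
\[
|\hat\phi(\omega)|^2\le\int|\hat\phi|^2\varphi_0\cdot\int\frac{|\hat\chi(\omega-\omega')|^2}{\varphi_0(\omega')}\,d\omega'\le\frac{C}{\varphi_0(1+|\omega|)}\int|\hat\phi|^2\varphi_0 .
\]
The choice $\phi=\sum_j\hat\phi_j(-\omega)\phi_j$ yields
\begin{equation}\label{kernel}
\sum_j|\hat\phi_j(\omega)|^2\le C/\varphi_0(1+|\omega|).
\end{equation}

\emph{Step 4: conclusion.} For $|\omega|\le1$, we use $\varphi_0(\omega)\ge\epsilon c_H|\omega|^{1-2H}$, $\varphi_0(1+|\omega|)\ge\epsilon/C$, and $1-2H-4h\ge-H>-1$. For $\omega=n^x\ge1$, we have $\varphi_0(1+\omega)\ge\varphi_0(\omega)/4$ and
\[
\omega\Big(\frac{\epsilon\omega^{1-2H}}{\varphi_0(\omega)}\Big)^2\asymp\frac{n^x}{(1+n^{-g_H(x)})^2}\asymp n^{2\cE_H(x)} .
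\]
Combining \eqref{Fbound}, \eqref{dj} and \eqref{kernel}, we find
\[
\sum_jd_j^2\le Ch^2\Big[(1+\ln\omega_*)^2+\int_1^{n}\big(1+|\ln(\omega/\omega_*)|\big)^2\,n^{2\cE_H(\ln\omega/\ln n)}\,\frac{d\omega}\omega\Big].
\]
We have replaced the upper limit $\pi n/T$ by $n$. This affects only $C$, since the integrand changes by a bounded factor when $\omega$ does.

In case (a), Lemma \ref{L:exp}(i) bounds the bracket by
\[
C(\ln n)^2+n^{2e(H)}\int_{\mathbb R}(1+|u|)^2e^{-2\kappa|u|}\,du\le Cn^{2e(H)}.
\]
In case (b), Lemma \ref{L:exp}(ii) bounds it by $1+\int_1^\infty(1+\ln\omega)^2\omega^{2e_1-1}d\omega<\infty$. In case (c) it is at most $Cn^{2e(H)}(\ln n)^3$. In all cases $\sum d_j^2\le Cc_0^2$, which is at most $1/4$ for small $c_0$.
\end{proof}

\begin{remark}
Above the time scale $\eta$, the integral of $Y$ resembles a Brownian motion of variance $\eta$. Accordingly, $n^{e_2}\asymp(\epsilon/\eta)^{1/(4H-2)}$ is the rate of \cite{CK}, and for $\alpha=\beta>1$ the exponent $e_1=3/2-2H$ is that of \cite{DMS}. Below that scale the integral of $Y$ is smoother than the fBm. This explains why $e_1$ grows again as $\beta$ decreases from $1$.
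\end{remark}

\section{Trajectory fitting at arbitrary sampling frequency}\label{S:drift}

Let $c=c_{\theta_0}$ belong to a family $(c_\theta)$, where $\theta_0$ lies in a bounded open convex set $\Theta$. Let $\bar X^\theta$ denote the averaged trajectories. The trajectory fitting estimator $\hat\theta$ of \cite{BGS} minimizes $\sum_{k=1}^n|X_{k\Delta}-\bar X^\theta_{k\Delta}|^2$ over $\bar\Theta$, where $\Delta=T/n$.

Its high-frequency theory \cite[Theorems 6 and 7]{BGS} assumes $n(\sqrt\epsilon+\sqrt\eta)\to0$. This is incompatible with \eqref{old}, so those results do not cover the estimation of $H$ and $\theta$ on the same grid. Lemma \ref{L:av} and the classical minimum distance argument remove the restriction.

\begin{theorem}\label{T:drift}
Assume Conditions \ref{c1} and \ref{c2}. Suppose that $\theta\mapsto\bar X^\theta$ is injective and $C^1$ from $\bar\Theta$ to $C([0,T];\mathbb R^m)$. Suppose also that $\mathcal I=\int_0^T(\nabla_\theta\bar X_t^{\theta_0})^T\nabla_\theta\bar X_t^{\theta_0}dt$ is invertible. If $n\to\infty$ and $\epsilon,\eta\to0$ in any manner, then
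\[
\hat\theta-\theta_0=\mathcal I^{-1}\int_0^T(\nabla_\theta\bar X^{\theta_0}_t)^T\xi_t\,dt+o_P(\sqrt\epsilon+\sqrt\eta).
\]
In particular, if $\eta=O(\epsilon)$ and $\xi/\sqrt\epsilon$ converges in law in $C([0,T];\mathbb R^m)$ to a centered Gaussian process, then $(\hat\theta-\theta_0)/\sqrt\epsilon$ is asymptotically normal.
\end{theorem}

The last hypothesis is the conclusion of \cite[Theorem 2]{BGS0}. Under the assumptions of that theorem, the limit law is the one in \cite[Theorem 7]{BGS}.

\begin{proof}
Write $[z]_n^2=\Delta\sum_{k=1}^n|z_{k\Delta}|^2$. Minimality and Lemma \ref{L:av} give $[\bar X^{\hat\theta}-\bar X^{\theta_0}]_n\le2[\xi]_n\to0$ in probability. The family $(\bar X^\theta)$ is compact in the uniform norm, so the Riemann sums converge uniformly in $\theta$. Injectivity then gives consistency. With probability tending to one, $\hat\theta\in\Theta$ and
\[
\Delta\sum_k(\nabla_\theta\bar X^{\hat\theta}_{k\Delta})^T(\bar X^{\hat\theta}_{k\Delta}-\bar X^{\theta_0}_{k\Delta})=\Delta\sum_k(\nabla_\theta\bar X^{\hat\theta}_{k\Delta})^T\xi_{k\Delta}.
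\]
The left side equals $(\mathcal I+o_P(1))(\hat\theta-\theta_0)$. On the right, replace $\hat\theta$ by $\theta_0$ and the sum by the integral. By the two bounds of Lemma \ref{L:av}, the error is $o_P(\sqrt\epsilon+\sqrt\eta)$. The continuous mapping theorem gives the last assertion.
\end{proof}

\section{An example: the bias of quadratic variations}\label{S:ex}

Take $p=a=1$ and $\delta=T/n$, and put $q_n=(n\epsilon\delta^{2H})^{-1}\sum_{k=0}^{n-2}|D_kX|^2$. The two estimators of \cite{BGS} are determined by
\begin{equation}\label{theirs}
\delta^{2(\hat H_1-H)}(4-4^{\hat H_1})=\frac{q_n}{|\bar\sigma|^2},\qquad \hat H_2=H-\frac{\ln(q_{2n}/q_n)}{2\ln2},
\end{equation}
where $q_{2n}$ is computed from the same path with step $\delta/2$.

\begin{proposition}\label{P:qv}
\begin{enumerate}[(a)]
\item Assume Conditions \ref{c1} and \ref{c2}, $\bar\sigma\ne0$ and \eqref{new}. Then
\[
q_n=\frac1n\sum_{k=0}^{n-2}|\bar\sigma G_k|^2+O_P(\nu+\lambda^{2H-1})+o_P(n^{-1/2}).
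\]
Thus $\hat H_1$ and $\hat H_2$ are consistent. If $\sqrt n(\nu+\lambda^{2H-1})\to0$, they have the same limit laws as for the data $\sqrt\epsilon\,\bar\sigma W$.
\item In the system \eqref{OU} with $\sigma=T=1$ and $Y_0=0$, suppose that $n\eta\to0$, $\nu\to0$ and $\sqrt n\,\nu\to\infty$. Then, in probability,
\[
\frac{\ln n}{\nu}(\hat H_1-H)\to-\frac1{4-4^H},\qquad \frac{\hat H_2-H}\nu\to-\frac{2^{2H-1}-1}{(4-4^H)\ln2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemma \ref{L:av}, each of the boundedly many differences with $k\notin\{1,\dots,N\}$ is $O_P(s)$, so these terms may be ignored. For the others, $D_kX=\sqrt\epsilon\,\delta^H\bar\sigma G_k+M_k+R_k$ with $M_k=A_k+\sqrt\epsilon(Z_k-\bar\sigma D_kW)$. Lemma \ref{L:dec}, \eqref{Ztilde} and the proof of Lemma \ref{L:drift} give
\[
\|M_k\|_2^2\le Cs^2(\nu+\lambda^{2H-1}),\qquad \|M_k\|_4=o(s),\qquad \|E_kM_k\|_2=o(s\sqrt\delta).
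\]
By Lemma \ref{L:orth}, $\av{M_k\cdot\bar\sigma G_k}=o_P(s\sqrt\delta)$. Expand the square and use Lemma \ref{L:dec}(i) and $s^2\sim\epsilon\delta^{2H}$.

(b) The fast equation gives $\int\psi_kY_t\,dt=\sqrt\eta\,D_kB-\eta D_kY$. The average of the squares of these variables is therefore $2\eta\delta(1+o_P(1))$, and $\eta\delta=\nu\epsilon\delta^{2H}$. The covariances of $(G_k)$ are summable. Hence $n^{-1}\sum G_k^2=4-4^H+O_P(n^{-1/2})$, and, by conditioning on $Y$, the cross term in $q_n$ is $O_P(\sqrt{\nu/n})$. Thus $q_n=4-4^H+2\nu(1+o_P(1))$. Halving $\delta$ multiplies $\nu$ by $2^{2H-1}$. Substitution in \eqref{theirs} gives both limits.
\end{proof}

For instance, let $H=0.85$, $\epsilon=n^{-0.2}$ and $\eta=n^{-1.1}$. Condition \eqref{old} holds, since $\sigma$ is constant, and $\nu=n^{-0.2}$. The normalized errors in \cite[Theorems 2 and 3]{BGS} then diverge like $n^{0.3}$. For the same data \eqref{new} holds, so Theorems \ref{T:main} and \ref{T:known} with $p=1$ give centered Gaussian limits at the rates $\sqrt n$ and $\sqrt n\ln n$.

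\appendix

\section{Auxiliary results}

\begin{lemma}\label{L:mix}
Assume Condition \ref{c2}. The following statements hold for scalar functions, and hence entrywise for matrices.
\begin{enumerate}[(i)]
\item If $|g|\le\Lambda$, then $|E\tilde g(Y_t)\tilde g(Y_{t'})|\le C(1+|t-t'|/\eta)^{-2}$ and $\|\av{g(Y_{t_k})}-\bar g\|_2^2\le C(\delta+\eta)$.
\item Let $g(t,y)$ be a $\cG_u$-measurable random function with $|g(t,y)|\le\Lambda(y)$ and $\int g(t,y)\mu(dy)=0$. Then $\|\int_u^vg(t,Y_t)\,dt\|_4\le C\sqrt{\eta(v-u)}$.
\item Let $f,\tau\tau^T\in C^{2p-2}_{\rm pol}$ and $g\in C^{2j}_{\rm pol}$, with $1\le j\le p$. Then, for $t\ge0$, $q<\infty$ and $0\le h\le\eta$,
\begin{align}
\Big|P_tg(y)-\sum_{i<j}\frac{t^i}{i!}\cL^ig(y)\Big|&\le\Lambda(y)\,t^j,\label{dynkin}\\
\|g(Y_{t+h})-g(Y_t)\|_q&\le C\sqrt{h/\eta}.\label{ito}
\end{align}
The constants depend on $g$ only through the bounds on its derivatives, and in \eqref{ito} the function $g$ may be $\cG_t$-measurable.
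\end{enumerate}
\end{lemma}

\begin{proof}
(i) Condition on the earlier time and apply Condition \ref{c2}. Summing the resulting bound over the grid gives the second claim.

(ii) We use an argument familiar from moment inequalities for weakly dependent sums. Let $I_v=\int_u^vg(t,Y_t)\,dt$ and $\Phi_t=\int_t^vE[g(t',Y_{t'})|\cG_t]\,dt'$. By Condition \ref{c2}, $|\Phi_t|\le\eta\Lambda(Y_t)$. Applying the chain rule twice gives
\[
EI_v^4=12\int_u^vE\big[I_t^2\,g(t,Y_t)\,\Phi_t\big]dt\le C\eta(v-u)\sup_{u\le t\le v}(EI_t^4)^{1/2}.
\]
The right side is finite and increasing in $v$, so $\sup_{u\le t\le v}EI_t^4\le C\eta^2(v-u)^2$.

(iii) The operator $\cL$ maps $C^{2i}_{\rm pol}$ to $C^{2i-2}_{\rm pol}$ for $i\le p$, and Condition \ref{c2} gives $\sup_tP_t|\cdot|^q\le\Lambda$. Iterating Dynkin's formula $j$ times proves \eqref{dynkin}. It\^o's formula and the Burkholder--Davis--Gundy inequality prove \eqref{ito}.
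\end{proof}

\begin{lemma}\label{L:orth}
If $\zeta_k$ is $\cG_{t_{k+\ell_0}}$-measurable for each $k$, then $\|\av{\zeta_k-E_k\zeta_k}\|_2\le C\sqrt\delta\,\max_k\|\zeta_k\|_2$.
\end{lemma}

\begin{proof}
The variables $\zeta_k-E_k\zeta_k$ and $\zeta_l-E_l\zeta_l$ are orthogonal when $l>k+\ell_0$, and $N\asymp1/\delta$.
\end{proof}

\section{Wiener integrals with independent integrands}\label{A:W}

We refer to \cite[Chapters 1 and 5]{Nua} for Wiener integrals with respect to fBm. Let $u$ be a matrix-valued, $\cF_T$-measurable process with bounded moments. Conditionally on $\cF_T$, the integral $\int u\,dW$ is centered Gaussian, with second moment
\[
H(2H-1)\iint u_t:u_{t'}\,|t-t'|^{2H-2}\,dt\,dt'.
\]
Since $u$ is independent of $W$, this is the divergence integral used in \cite{BGS}. If $u$ is supported in an interval of length $h$ and $q\ge2$, then
\begin{equation}\label{W1}
\Big\|\int u\,dW\Big\|_q\le Ch^H\sup_t\|u_t\|_q,\qquad E\Big[\int u\,dW\,\Big|\,\cG_v\Big]=\int E[u_t|\cF_v]\,dW_t .
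\end{equation}
For an $\cF_T$-measurable kernel $\cK(t,t')$ with values in square matrices, put
\[
J(\cK)=I_2(\cK)+H(2H-1)\iint\tr\cK(t,t')\,|t-t'|^{2H-2}\,dt\,dt',
\]
where $I_2$ is the double Wiener integral, taken conditionally on $\cF_T$. The product formula reads $(\int u\,dW)\cdot(\int u'\,dW)=J(u_t^Tu'_{t'})$. If $\cK$ is supported in the square of an interval of length $h$, then
\begin{equation}\label{W2}
\|J(\cK)\|_2\le Ch^{2H}\sup_{t,t'}\|\cK(t,t')\|_2,\qquad E[J(\cK)|\cG_v]=J(E[\cK|\cF_v]).
\end{equation}
The inequalities in \eqref{W1} and \eqref{W2} follow from the conditional isometries, Gaussian moment bounds and Minkowski's inequality. The identities hold by independence when the integrand is a random variable times a deterministic function. They extend by linearity and $L^2$ approximation.

\begin{thebibliography}{99}

\bibitem{AM} P. R. Alonso-Martin, Statistical inference for homogenization limits driven by Wiener or Hermite processes, arXiv:2604.27242.

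\bibitem{ABP} P. R. Alonso-Martin, H. Boedihardjo and A. Papavasiliou, Statistical inference for the rough homogenization limit of multiscale fractional Ornstein--Uhlenbeck processes, arXiv:2407.09703.

\bibitem{survey} P. R. Alonso-Martin, H. Boedihardjo and A. Papavasiliou, Statistical inference for fractional diffusions, arXiv:2604.03722.

\bibitem{AG} D. W. K. Andrews and P. Guggenberger, A bias-reduced log-periodogram regression estimator for the long-memory parameter, \emph{Econometrica} 71 (2003).

\bibitem{BGS} S. Bourguin, S. Gailus and K. Spiliopoulos, Discrete-time inference for slow-fast systems driven by fractional Brownian motion, arXiv:2007.11665. All statements and numbering refer to the arXiv version.

\bibitem{BGS0} S. Bourguin, S. Gailus and K. Spiliopoulos, Typical dynamics and fluctuation analysis of slow-fast systems driven by fractional Brownian motion, arXiv:1906.02131.

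\bibitem{CK} P. Chigansky and M. Kleptsyna, Estimation of the Hurst parameter from continuous noisy data, arXiv:2205.11092.

\bibitem{CDM} C. H. Chong, T. Delerue and F. Mies, Rate-optimal estimation of mixed semimartingales, arXiv:2207.10464.

\bibitem{Coe} J.-F. Coeurjolly, Estimating the parameters of a fractional Brownian motion by discrete variations of its sample paths, \emph{Stat. Inference Stoch. Process.} 4 (2001).

\bibitem{DMS} M. Dozzi, Y. Mishura and G. Shevchenko, Asymptotic behavior of mixed power variations and statistical estimation in mixed models, \emph{Stat. Inference Stoch. Process.} 18 (2015).

\bibitem{GH} A. Gloter and M. Hoffmann, Estimation of the Hurst parameter from discrete noisy data, \emph{Ann. Statist.} 35 (2007).

\bibitem{HL} M. Hairer and X.-M. Li, Averaging dynamics driven by fractional Brownian motion, \emph{Ann. Probab.} 48 (2020).

\bibitem{IL} J. Istas and G. Lang, Quadratic variations and estimation of the local H\"older index of a Gaussian process, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 33 (1997).

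\bibitem{Nua} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, second edition, Springer, 2006.

\bibitem{PV} E. Pardoux and A. Yu. Veretennikov, On the Poisson equation and diffusion approximation. I, \emph{Ann. Probab.} 29 (2001), 1061--1085.

\bibitem{PS} G. A. Pavliotis and A. M. Stuart, Parameter estimation for multiscale diffusions, \emph{J. Stat. Phys.} 127 (2007).

\bibitem{ST} G. Szymanski and T. Takabatake, Asymptotic efficiency for fractional Brownian motion with general noise, arXiv:2311.18669.

\end{thebibliography}

\end{document}
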